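\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vd}{\varepsilon}
\newcommand{\up}{{\uparrow}}

\title{A sharp quantitative spectral property for concurrent systems,\\ with probabilistic consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider concurrent systems, that is, partial actions of trace monoids on finite sets of states. Abbes, Mairesse and Chen proved that removing a letter from an irreducible system strictly increases its characteristic root~$r$. We determine how small this increase can be. With $N$ states and $E$ transitions, the root is multiplied by at least $(1+r^{2N+\lambda-2})^{1/E}$, where $\lambda$ is a parameter of the monoid bounded by the number of letters. The bound holds for weighted systems, and in this class its exponent is optimal for every $N$ and every~$\lambda$. For unweighted systems on $n$ letters, the least possible relative increase is $n^{-(2N+n)(1+o(1))}$ as $n\to\infty$, uniformly in~$N$.

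We also prove that the root increases, by an explicit amount, as soon as one state, one transition, or one finite execution at one state is forbidden. As an application, we bound from below the frequency of each letter in a random infinite execution.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite set of actions, some pairs of which are declared independent. Words on $\Sigma$, taken up to the exchange of adjacent independent letters, form a trace monoid~$\M$. A \emph{concurrent system} is an action of $\M$ on a finite set of states, in which a letter may be disabled at some states~\cite{abbes19}. Safe Petri nets are a standard source of examples. The number of executions of a given length grows at an exponential rate~$1/r$, and $r$ is called the \emph{characteristic root} of the system.

\paragraph*{The spectral property and earlier work.}
Write $r^a$ for the characteristic root after the letter $a$ has been removed. The main theorem of Abbes, Mairesse and Chen~\cite[Th.~4.6]{amc} says that an accessible system is irreducible exactly when $r^a>r$ for all~$a$. From this \emph{spectral property} they deduce that the uniform measure on infinite executions is unique. Abbes and Jug\'e~\cite{aj25} extended the theory to arbitrary weights and proved a strong law of large numbers. These results are qualitative, and they concern the removal of a letter from all states at once. We know of no earlier explicit lower bound on $r^a/r$ for concurrent systems, nor of a spectral property for more local restrictions.

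More is known when either concurrency or states are absent. Nikiforov~\cite{nikiforov} showed that, in a connected undirected graph with $N$ vertices, diameter $d$ and spectral radius~$\rho$, passing to a proper subgraph lowers the spectral radius by more than $\rho^{-2d}/N$. Forbidding a word of an irreducible sofic shift lowers its entropy~\cite{lm}; Lind~\cite{lind} estimated the drop for shifts of finite type, and Huss, Sava and Woess~\cite{hsw} treated infinite automata. For an irreducible trace monoid without states, Prakash and Sharma~\cite{ps} bounded a related gap, the one between $r$ and the moduli of the other roots of the M\"obius polynomial. The results on graphs and shifts do not transfer directly, because the digraph encoding the executions of an irreducible concurrent system need not be strongly connected~\cite{amc}.

\paragraph*{Description of the results.}
Consider an irreducible system with $N$ states, $n$ letters and $E$ transitions, carrying weights normalized to be at least~$1$. We attach to the monoid an integer~$\lambda$, its \emph{depth}, which is $1$ for free monoids and at most $n-1$ when $n\geq2$. Theorem~\ref{thm:letter} shows that
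\begin{equation}\label{eq:main}
 r^a\geq r\,\bigl(1+r^{2N+\lambda-2}\bigr)^{1/E}\qquad\text{for every letter $a$.}
\end{equation}
The exponent $2N+\lambda-2$ cannot be lowered for any pair $(N,\lambda)$ (Proposition~\ref{prop:sharp}). For unweighted systems we obtain the logarithmic asymptotics of the least possible gap in terms of $N$ and $n$ (Corollary~\ref{cor:extremal}).

Theorem~\ref{thm:pattern} extends the spectral property to arbitrary patterns. Forbidding a single execution $w$ at a single state increases $\log r$ by at least $r^{|w|+4N+\lambda-4}$, divided by a polynomial factor. This covers the deletion of one state or of one transition. We do not claim that this second exponent is optimal.

In Theorem~\ref{thm:fair} we deduce a quantitative fairness property. Under the uniform measure, every letter almost surely has asymptotic frequency at least $r^{2N+\lambda-2}/(2E)$.

\paragraph*{Linking executions and short links.}
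We borrow from~\cite{amc} the idea of inserting a loop containing $a$ into executions without~$a$, in such a way that the insertion can be undone. The loops of~\cite{amc} are built from \emph{linking executions}. These contain every letter, which may force a length of order~$nN$ (Section~\ref{sec:examples}). The additive exponent in~\eqref{eq:main} comes from two further steps. First, we cut executions at the occurrences of a single transition, so that the loop only has to link $a$ to that transition. This adapts to systems with states the decomposition of traces into pyramids~\cite{viennot,aj24}. Second, we prove that such a link exists with length at most $N+\lambda-1$ (Lemma~\ref{lem:link}). The counting rests on the Kraft--McMillan inequality for codes~\cite{bpr}. Our bounds use neither Perron--Frobenius theory nor the qualitative spectral property.

\section{Preliminaries}\label{sec:prelim}

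Let $\Sigma$ be a non empty finite alphabet, and let $I$ be a symmetric irreflexive relation on~$\Sigma$. The \emph{trace monoid} $\M$ is the quotient of $\Sigma^*$ by the relations $ab=ba$ for $(a,b)\in I$. Its unit is~$\vd$. We write $|x|$ for the length of a trace $x$ and $|x|_a$ for its number of letters~$a$.

Two letters are \emph{dependent} if they are not related by~$I$; in particular each letter depends on itself. The monoid is \emph{irreducible} if the dependence graph on $\Sigma$ is connected. We let $D(x)$ be the set of letters that depend on at least one letter of~$x$. A trace with no letter in $D(x)$ commutes with~$x$.

\begin{definition}
The \emph{depth} $\lambda$ of $\M$ is the largest length of a sequence of letters $a_1,\dots,a_k$ such that, for $1\leq i<k$,
\[
 a_{i+1}\in D(a_1\cdots a_i)\qquad\text{and}\qquad D(a_1\cdots a_{i+1})\neq D(a_1\cdots a_i).
\]
\end{definition}

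If $\M$ is irreducible with $n\geq2$ letters, then $D(a_1)$ has at least two elements, so $\lambda\leq n-1$.

The \emph{events} of a trace $x$ are the pairs $(a,i)$ with $1\leq i\leq|x|_a$. The event $(a,i)$ stands for the $i$th letter $a$ in a word representing~$x$, and is called an \emph{$a$-event}. An event $e$ is \emph{below} an event~$e'$ if this word has a subsequence from $e$ to $e'$ whose consecutive letters are dependent. This partial order does not depend on the word. We use the following standard facts~\cite{viennot,book}.
\begin{itemize}
\item $\M$ is left and right cancellative.
\item The prefixes of $x$ correspond to the downward closed sets of events. If $u$ and $v$ are prefixes of~$x$, then $u$ is a prefix of $v$ if and only if $|u|_a\leq|v|_a$ for all~$a$.
\item If $x=uvw$, the order of $x$ restricted to the events of $v$ is the order of~$v$.
\end{itemize}

The \emph{past} of an event $e$ is the prefix formed by $e$ and the events below it. Removing $e$ gives the \emph{strict past}. A \emph{$b$-pyramid} is a trace with a greatest event, its \emph{top}, which is a $b$-event. The past of a $b$-event is a $b$-pyramid, and so is every non empty suffix of a $b$-pyramid. Since the $b$-events of a trace are totally ordered, we also have the following.
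\begin{itemize}
\item[(P)] If $u$ is a $b$-pyramid and $e$ is a $b$-event of $v$, with strict past $v'$ in~$v$, then the strict past of $e$ in $uv$ is~$uv'$.
\end{itemize}

All logarithms are natural. We often use that $\log(1+x)\geq x\log2$ for $x\in[0,1]$.

\section{Concurrent systems and their blocks}

\subsection{Definitions and notations}

We follow the terminology of~\cite{amc}, with the weights of~\cite{aj25}.

\begin{definition}
A \emph{concurrent system} $(\M,X,\bot)$ is a right action of $\M$ on $X\cup\{\bot\}$ that fixes~$\bot$, where $X$ is a non empty finite set of \emph{states} and $\bot\notin X$. For $\alpha,\beta\in X$, put
\[
 \M_\alpha=\{x\in\M:\alpha\cdot x\neq\bot\},\qquad
 \M_{\alpha,\beta}=\{x\in\M:\alpha\cdot x=\beta\}.
\]
The elements of $\M_\alpha$ are the \emph{executions from~$\alpha$}, and those of $\M_{\alpha,\beta}$ \emph{lead to~$\beta$}. A \emph{transition} is a pair $(\gamma,b)\in X\times\Sigma$ with $\gamma\cdot b\neq\bot$.

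The system is \emph{accessible} if no $\M_{\alpha,\beta}$ is empty. It is \emph{alive} if, for every~$\alpha$, each letter appears in some execution from~$\alpha$. It is \emph{irreducible} if it is accessible and alive and if $\M$ is irreducible.
\end{definition}

Throughout, $N$, $n$ and $E$ are the numbers of states, letters and transitions, and
\[
 L=2N+\lambda-2.
\]
In an accessible system, each $\M_{\alpha,\beta}$ has an element of length at most $N-1$.

A \emph{valuation} is a family of functions $f_\alpha:\M_\alpha\to(0,\infty)$ with $f_\alpha(xy)=f_\alpha(x)f_{\alpha\cdot x}(y)$. The \emph{counting valuation} $f_\alpha=1$ gives the setting of~\cite{amc}. The growth series are
\[
 G_{\alpha,\beta}(s)=\sum_{x\in\M_{\alpha,\beta}}f_\alpha(x)s^{|x|},\qquad
 Z(s)=\sum_{\alpha,\beta\in X}G_{\alpha,\beta}(s).
\]
The \emph{characteristic root} $r\in(0,\infty]$ is the radius of convergence of~$Z$. If the system is accessible, every $G_{\alpha,\beta}$ has radius~$r$, because the maps $x\mapsto uxv$ are injective. For a letter~$a$, we denote by $r^a$ the characteristic root of the restriction of the system to the submonoid $\M^a$ generated by $\Sigma\setminus\{a\}$.

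Multiplying $f_\alpha(x)$ by $\kappa^{|x|}$ divides all radii by $\kappa$ and preserves their ratios. Without loss of generality, we therefore \emph{assume from now on that $f_\alpha(x)\geq1$ for all executions}. An irreducible system then has $r\leq1$, as the powers of a non empty element of $\M_{\alpha,\alpha}$ show.

\subsection{Codes and blocks}

A family of non empty traces is a \emph{code} if distinct finite sequences of indices give distinct products. The next lemma is the Kraft--McMillan inequality, with its usual proof.

\begin{lemma}\label{lem:kraft}
In any concurrent system, let $(u_i)_i$ be a code made of elements of $\M_{\alpha,\alpha}$. Then $\sum_if_\alpha(u_i)s^{|u_i|}\leq1$ for every real $s$ with $0\leq s\leq r$.
\end{lemma}

\begin{proof}
Call the sum $C(s)$. For $s<r$ we have $\sum_{m\geq0}C(s)^m\leq G_{\alpha,\alpha}(s)<\infty$, so $C(s)<1$. The case $s=r$ follows by monotone convergence.
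\end{proof}

The state at which an event is executed depends on the chosen word. Using the strict past removes this ambiguity.

\begin{definition}
Let $\theta=(\gamma,b)$ be a transition, and put $\gamma'=\gamma\cdot b$. An \emph{occurrence of $\theta$} in an execution $z$ from $\alpha$ is a $b$-event whose strict past leads from $\alpha$ to~$\gamma$. Their number is denoted $n_\theta(\alpha,z)$.

A \emph{$\theta$-block} is an execution from $\gamma'$ which is a $b$-pyramid, and whose top is its one and only occurrence of~$\theta$. We write $\B_\theta$ for the set of $\theta$-blocks, and $\B^a_\theta$ for the set of those without the letter~$a$.
\end{definition}

Note that $\B_\theta\subseteq\M_{\gamma',\gamma'}$. Each event of an execution is an occurrence of exactly one transition, so
\begin{equation}\label{eq:sum}
 \sum_\theta n_\theta(\alpha,z)=|z|.
\end{equation}

\begin{proposition}\label{prop:blocks}
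Let $\theta=(\gamma,b)$ be a transition and let $\gamma'=\gamma\cdot b$.
\begin{enumerate}
\item An execution from $\gamma'$ has at most one $\theta$-block as a prefix. Hence $\B_\theta$ is a code.
\item If $z\in\M_\alpha$ and $n_\theta(\alpha,z)=m+1\geq1$, then $z=uW_1\cdots W_mv$ with $\alpha\cdot u=\gamma'$ and $W_1,\dots,W_m\in\B_\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point 1. Such a prefix must be the past of the first occurrence of~$\theta$. The code property follows by left cancellation.

Point 2. Let $u_0,\dots,u_m$ be the pasts of the successive occurrences of~$\theta$. They are $b$-pyramids leading from $\alpha$ to~$\gamma'$, and $u_i=u_{i-1}W_i$ for some $b$-pyramid~$W_i$. By~(P), the occurrences of $\theta$ in~$W_i$, executed from~$\gamma'$, are the occurrences in $z$ that lie in~$W_i$. The top of $W_i$ is the only one, so $W_i$ is a block. Take $u=u_0$.
\end{proof}

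Assume now that the system is irreducible. The \emph{mass} of an execution $x$ from $\gamma'$ is $\pi(x)=f_{\gamma'}(x)r^{|x|}$, and the mass of a set is the sum of the masses of its elements. The mass is multiplicative on $\M_{\gamma',\gamma'}$. By Lemma~\ref{lem:kraft},
\begin{equation}\label{eq:mass}
 \pi(\B_\theta)\leq1.
\end{equation}

Call a family of functions $\varphi_\alpha:\M_\alpha\to[0,1]$ \emph{hereditary} if $\varphi_\alpha(uxv)\leq\varphi_{\alpha\cdot u}(x)$ whenever $uxv\in\M_\alpha$. The next lemma reduces the counting of executions to that of sequences of blocks.

\begin{lemma}\label{lem:count}
Let $\varphi$ be hereditary, let $\theta$ be a transition and let $t\geq1$. Suppose that
\[
 S_\theta(\varphi,t)=\sum_{m\geq0}t^m\sum_{W_1,\dots,W_m\in\B_\theta}
 \pi(W_1\cdots W_m)\,\varphi_{\gamma'}(W_1\cdots W_m)
\]
is finite. Then, for $0<s<r$,
\[
 \sum_{\alpha\in X}\sum_{z\in\M_\alpha}\varphi_\alpha(z)f_\alpha(z)\,s^{|z|}\,t^{n_\theta(\alpha,z)}<\infty.
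\]
\end{lemma}

\begin{proof}
The executions with no occurrence of $\theta$ contribute at most $Z(s)$. By Proposition~\ref{prop:blocks}, point~2, the others contribute at most $t\,Z(s)^2S_\theta(\varphi,t)$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\subsubsection{A cycle with parallel arcs}\label{sec:cycle}
Let $\M$ be the free monoid on $c,a_1,\dots,a_{n-1}$, and let $X=\mathbb Z/N\mathbb Z$. The transitions are given by $i\cdot c=i+1$ for all~$i$ and $0\cdot a_j=1$ for all~$j$. This system is irreducible. An execution containing every letter has length greater than $(n-2)N$, whereas $L=2N-1$.

\subsubsection{A line of states with a tail of letters}\label{sec:line}
Fix integers $N,\lambda,k\geq1$ and a real $\kappa\geq1$. Let $X=\{1,\dots,N\}$. The letters are
\[
 b_1,\dots,b_k,\quad u,\ d,\quad c_0,\dots,c_{\lambda-1},
\]
where $u$ and $d$ are omitted if $N=1$. The letters $b_1,\dots,b_k,u,d,c_0$ are pairwise dependent, and $c_i$ depends on~$c_{i+1}$. All other pairs of distinct letters are independent. The transitions are
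\begin{gather*}
 1\cdot b_j=1,\qquad i\cdot u=i+1\quad(i<N),\qquad i\cdot d=i-1\quad(i>1),\\
 N\cdot c_0=N,\qquad i\cdot c_j=i\quad(i\in X,\ j\geq1).
\end{gather*}
Each independent pair contains a letter acting as the identity, so this defines a concurrent system. It is irreducible. We give the weight $\kappa$ to each $b_j$ and the weight $1$ to the other letters.

The depth is~$\lambda$. Indeed, the sequence $c_{\lambda-1},\dots,c_0$ shows that it is at least~$\lambda$. Conversely, split $\Sigma$ into $\lambda+1$ classes, namely the singletons $\{c_j\}$ and the set of all other letters. For $x\neq\vd$, the set $D(x)$ is a union of at least two classes, so the depth is at most~$\lambda$.

\section{The quantitative spectral property}

\subsection{Short links}

\begin{definition}
Let $a$ be a letter and let $\theta=(\gamma,b)$ be a transition. An \emph{$a$-link to $\theta$} is an execution $z$, leading from some state to~$\gamma$, such that some $a$-event of $z$ is below the final $b$ in~$zb$. The transition $\theta$ is \emph{$a$-rooted} if it has an $a$-link $x$ for which $xb$ is a $b$-pyramid.
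\end{definition}

One cannot shorten a link just by erasing its loops, since a loop may carry the chain of dependencies from $a$ to~$b$. The following lemma shows that this obstruction costs at most $\lambda-1$ letters in total.

\begin{lemma}\label{lem:link}
Every $a$-rooted transition $\theta=(\gamma,b)$ has an $a$-link of length at most $N+\lambda-1$. If the system is accessible, $\theta$ has an $a$-link in $\M_{\gamma,\gamma}$ of length at most~$L$.
\end{lemma}

\begin{proof}
The second statement follows from the first by prefixing an execution of length at most $N-1$.

Let $x$ be an $a$-link such that $xb$ is a $b$-pyramid, and write it as a word $x_1\cdots x_m$. Passing to a suffix, we may assume that $x_1=a$. Let $\alpha_0,\dots,\alpha_m=\gamma$ be the successive states, so that $\alpha_i=\alpha_{i-1}\cdot x_i$. Let $S_i=\{x_{i+1},\dots,x_m,b\}$. Since $xb$ is a pyramid,
\begin{equation}\label{eq:pyr}
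 D(x_i)\cap S_i\neq\emptyset\qquad(1\leq i\leq m).
\end{equation}
For $T\subseteq\Sigma$, call a trace \emph{$T$-free} if it has no letter in~$T$. Write $\alpha\leadsto_T\beta$ if some $T$-free execution leads from $\alpha$ to~$\beta$. This relation is reflexive and transitive.

\emph{Construction of the link.} We define indices $1=p_1\leq q_1<p_2\leq q_2<\cdots$. Once $p_j$ is known, put
\[
 a_j=x_{p_j},\qquad T_j=D(a_1\cdots a_j).
\]
Let $q_j$ be the largest $q\in\{p_j,\dots,m\}$ such that $\alpha_{p_j}\leadsto_{T_j}\alpha_q$ and $T_j\cap S_q\neq\emptyset$. It exists, since $q=p_j$ qualifies by~\eqref{eq:pyr}. Let $v_j$ be a $T_j$-free execution from $\alpha_{p_j}$ to~$\alpha_{q_j}$. If $q_j=m$, stop and put $k=j$. Otherwise continue with $p_{j+1}=q_j+1$. The maximality of $q_j$ gives
\begin{equation}\label{eq:max}
 \bigl(q>q_j\ \text{ and }\ \alpha_{q_j}\leadsto_{T_j}\alpha_q\bigr)\implies T_j\cap S_q=\emptyset.
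\end{equation}

For $j<k$ we have $a_{j+1}\in T_j$. Otherwise $q=q_j+1$ would contradict~\eqref{eq:max}, because $S_{q_j}=S_{q_j+1}\cup\{a_{j+1}\}$. We also have $b\in T_k$, because $S_m=\{b\}$. So all later events of $a_1\cdots a_kb$ are above the first one, which is an $a$-event.

Each $v_j$ commutes with $a_1,\dots,a_j$, hence
\[
 a_1v_1a_2v_2\cdots a_kv_k=(v_1\cdots v_k)(a_1\cdots a_k).
\]
This trace leads from $\alpha_0$ to~$\gamma$. Therefore $a_1\cdots a_k$ is an execution from the state $\alpha_0\cdot(v_1\cdots v_k)$ to~$\gamma$, and it is an $a$-link to~$\theta$.

\emph{Length of the link.} Call $j\in\{1,\dots,k\}$ \emph{repeated} if $\alpha_{q_j}=\alpha_{q'_j}$ for some $q'_j$ with $q_j<q'_j\leq m$. The non repeated indices $j$ have distinct states~$\alpha_{q_j}$, so there are at most $N$ of them. For a repeated~$j$, \eqref{eq:max} yields
\begin{equation}\label{eq:rep}
 T_j\cap S_{q'_j}=\emptyset.
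\end{equation}
In particular $b\notin T_j$, so $T_j\neq T_k$. The letter $a_1$, followed by the letters $a_j$ with $T_j\neq T_{j-1}$, forms a sequence as in the definition of the depth. Hence $T_1,\dots,T_k$ take at most $\lambda$ values. To obtain $k\leq N+\lambda-1$, it remains to prove that $T_i\neq T_j$ whenever $i<j$ are both repeated.

Suppose instead that $T_i=T_j=T$. We show that
\begin{equation}\label{eq:goal}
 \alpha_{q_i}\leadsto_T\alpha_{q_j}.
\end{equation}
This contradicts~\eqref{eq:max} for the index~$i$, since $q_j>q_i$ and $T\cap S_{q_j}\neq\emptyset$.

By~\eqref{eq:rep}, no letter $x_h$ with $h>\min(q'_i,q'_j)$ belongs to~$T$. If $q'_i\leq q'_j$, the part of the word between these two positions proves~\eqref{eq:goal}.

If $q'_j<q'_i$, this part is a $T$-free execution $y$ in the opposite direction, from $\alpha_{q_j}$ to $\beta=\alpha_{q_i}$. Put $u=a_{i+1}\cdots a_j$ and $v=v_{i+1}\cdots v_j$. The trace $v$ is $T$-free, and the letters of $u$ commute with all $T$-free traces. Hence $uv=a_{i+1}v_{i+1}\cdots a_jv_j$, which leads from $\beta$ to~$\alpha_{q_j}$. The $T$-free trace $g=vy$ thus satisfies
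\[
 ug=gu,\qquad\beta\cdot(ug)=\beta.
\]
As $X\cup\{\bot\}$ is finite, $\beta\cdot g^h=\beta\cdot g^{h+\ell}$ for some $h\geq0$ and $\ell\geq1$. Letting $u^{h+1}$ act on both sides gives $\beta\cdot u=\beta\cdot g^{\ell-1}$. So the $T$-free trace $g^{\ell-1}v$ leads from $\beta$ to~$\alpha_{q_j}$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{Removing a letter}

For the probabilistic applications, we allow the letter $a$ to be penalized as well as removed. For $\tau\in[0,1)$, let $r^a(\tau)$ be the radius of convergence of
\begin{equation}\label{eq:pen}
 \sum_{\alpha\in X}\sum_{x\in\M_\alpha}f_\alpha(x)\,\tau^{|x|_a}s^{|x|}.
\end{equation}
With the convention $0^0=1$, we have $r^a(0)=r^a$.

\begin{theorem}\label{thm:letter}
Let $(\M,X,\bot)$ be an irreducible concurrent system with a valuation $f\geq1$, and let $L=2N+\lambda-2$. For every letter $a$ and every $\tau\in[0,1)$,
\[
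 r^a(\tau)\geq r\left(\frac{1+r^L}{1+\tau r^L}\right)^{1/E}.
\]
In particular $r^a\geq r(1+r^L)^{1/E}$, and $r^a/r-1\geq r^L/(2E)$.
\end{theorem}

The proof relies on the following estimate.

\begin{lemma}\label{lem:free}
If $\theta$ is an $a$-rooted transition of an irreducible system, then $\pi(\B^a_\theta)\leq1/(1+r^L)$.
\end{lemma}

\begin{proof}
Let $\theta=(\gamma,b)$ and $\gamma'=\gamma\cdot b$. If $a=b$ then $\B^a_\theta$ is empty, so assume $a\neq b$. By Lemma~\ref{lem:link}, there is an $a$-link $y\in\M_{\gamma,\gamma}$ with $|y|\leq L$. Let $y_0$ be the strict past of the final $b$ in~$yb$.

A non empty product $V$ of blocks is a $b$-pyramid. Write $V=V^-b$, so that $\gamma'\cdot V^-=\gamma$, and put $\widehat V=V^-yb$. Then $\widehat V\in\M_{\gamma',\gamma'}$ and
\[
 \pi(\widehat V)=\pi(V)f_\gamma(y)r^{|y|}\geq r^L\pi(V).
\]
We claim that the traces $W$ and $\widehat W$, for $W\in\B^a_\theta$, together form a code. Lemma~\ref{lem:kraft} then gives $(1+r^L)\pi(\B^a_\theta)\leq1$.

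Grouping the factors of a product $z$ of such traces, we can write
\[
 z=\widehat V_1\cdots\widehat V_k\,V_{k+1},
\]
where the $V_i$ are products of elements of~$\B^a_\theta$, non empty for $i\leq k$. Since $\B_\theta$ is a code, it suffices to recover $k$ and the $V_i$ from~$z$. First, $k=|z|_a/|y|_a$. If $k=0$ we are done.

Otherwise $z=V_1^-\,y\,b\,z'$ for some trace~$z'$. Let $e'$ be the event of the displayed~$b$. Let $e$ be the first $a$-event of~$z$. It is the first $a$-event of the displayed~$y$, so it is below $e'$ and below all later $b$-events. The $b$-events of $z$ that are not above $e$ are therefore those of~$V_1^-$, together with some events of $y$ whose number depends on $y$ only. Hence $z$ determines $|V_1^-|_b$. It thus determines~$e'$, which is the $b$-event of rank $|V_1^-|_b+|y|_b+1$.

Since $V_1^-b$ is a pyramid, all events of $V_1^-$ are below~$e'$ in~$z$. So the strict past of $e'$ is $V_1^-y_0$. Cancelling $y_0$ on the right recovers~$V_1$. We then cancel $\widehat V_1$ on the left of $z$ and conclude by induction on~$k$.
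\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:letter}]
Since $r^a(0)\geq r^a(\tau)$, the case $\tau=0$ follows from the others by letting $\tau\to0$. So let $\tau\in(0,1)$. Put $t_*=(1+r^L)/(1+\tau r^L)$, and fix $t\in[1,t_*)$ and $s\in(0,r)$.

Let $\theta$ be an $a$-rooted transition. By~\eqref{eq:mass} and Lemma~\ref{lem:free},
\[
 \sum_{W\in\B_\theta}\pi(W)\tau^{|W|_a}\leq\tau\,\pi(\B_\theta)+(1-\tau)\,\pi(\B^a_\theta)
 \leq\tau+\frac{1-\tau}{1+r^L}=\frac1{t_*}.
\]
The hereditary family $\varphi_\alpha(x)=\tau^{|x|_a}$ thus satisfies $S_\theta(\varphi,t)\leq\sum_m(t/t_*)^m<\infty$. Fix a state~$\omega$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:fin}
 \sum_{z\in\M_\omega}f_\omega(z)\,\tau^{|z|_a}s^{|z|}\sum_{\theta\text{ $a$-rooted}}t^{n_\theta(\omega,z)}<\infty.
\end{equation}

Let $\alpha$ be a state. Choose a walk in the dependence graph that starts at $a$ and visits every letter. The system is alive and accessible, so some $u\in\M_{\omega,\alpha}$ is represented by a word having this walk as a subsequence. (This is a linking execution in the sense of~\cite{amc}. It is used only as a fixed prefix, so its length does not matter.)

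Let $x\in\M_\alpha$ be non empty. In $ux$, each event of $x$ is above an $a$-event of~$u$, so it is an occurrence of an $a$-rooted transition. Hence $n_\theta(\omega,ux)\geq|x|/E$ for some $a$-rooted~$\theta$. The map $x\mapsto ux$ is injective, and it multiplies $f_\alpha(x)\tau^{|x|_a}s^{|x|}$ by a positive constant. So~\eqref{eq:fin} implies that~\eqref{eq:pen} converges at $st^{1/E}$. Letting $s\to r$ and $t\to t_*$ gives $r^a(\tau)\geq rt_*^{1/E}$.

Finally, $(1+r^L)^{1/E}-1\geq\log(1+r^L)/E\geq r^L/(2E)$.
\end{proof}

\subsection{Forbidding a pattern}

\begin{definition}
A \emph{pattern} is a pair $(\beta,w)$ with $\beta\in X$ and $w\in\M_\beta$. An execution $x$ from $\alpha$ \emph{avoids} the pattern if there is no factorization $x=uwv$ with $\alpha\cdot u=\beta$. We denote by $r^{\beta,w}$ the radius of convergence of the series $\sum f_\alpha(x)s^{|x|}$, taken over all states $\alpha$ and all executions $x$ from $\alpha$ that avoid $(\beta,w)$.
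\end{definition}

The case $w=\vd$ forbids a state, and the case $|w|=1$ forbids a transition.

\begin{theorem}\label{thm:pattern}
Let $(\M,X,\bot)$ be an irreducible concurrent system with a valuation $f\geq1$. Then $r^{\beta,w}>r$ for every pattern $(\beta,w)$. More precisely,
\[
 \log\frac{r^{\beta,w}}{r}\geq\frac{r^{|w|+4N+\lambda-4}}{11\,nE^2\,(|w|+2N)}.
\]
\end{theorem}

\begin{proof}
Put
\[
 M=|w|+2N,\qquad p=r^{M-2},\qquad\delta=(1+r^L)^{1/E}-1,\qquad t_0=1+\delta/2.
\]
Both $p$ and $\delta$ lie in $(0,1]$. Fix any transition $\theta=(\gamma,b)$ and put $\gamma'=\gamma\cdot b$. We identify a sequence of $\theta$-blocks with its product. The \emph{series} of a set of such sequences is the sum of $t^m\pi(W_1\cdots W_m)$ over its elements $(W_1,\dots,W_m)$.

\emph{Rounds and stages.} Let $a$ be a letter. The set $\B^a_\theta$ is a code in the system restricted to~$\M^a$, and $r(1+\delta)\leq r^a$ by Theorem~\ref{thm:letter}. Blocks are non empty, so Lemma~\ref{lem:kraft} gives $\pi(\B^a_\theta)\leq1/(1+\delta)$.

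An \emph{$a$-round} is a sequence of blocks in which the last block, and no other, contains~$a$. By~\eqref{eq:mass}, the series of $a$-rounds at $t_0$ is at most
\[
 t_0\,\frac{1-\pi(\B^a_\theta)}{1-t_0\,\pi(\B^a_\theta)}\leq t_0\,\frac{\delta}{1+\delta-t_0}=2t_0\leq3,
\]
because $x\mapsto(1-x)/(1-t_0x)$ increases on $[0,1/t_0)$.

Enumerate the letters as $a_1,\dots,a_n$. A \emph{stage} is a concatenation of $M$ $a_1$-rounds, then $M$ $a_2$-rounds, and so on up to~$a_n$. A stage contains each letter at least $M$ times, and the series of stages at $t_0$ is at most~$3^{nM}$. As a sequence of blocks, no stage is a proper initial segment of another. By Proposition~\ref{prop:blocks}, point~1, an execution from $\gamma'$ thus has at most one stage as a prefix.

\emph{Stages avoiding the pattern.} Let $\U$ be the set of stages that avoid $(\beta,w)$ as executions from~$\gamma'$, and let $A(t)$ be its series. By accessibility, there is $y=y_1wy_2\in\M_{\gamma',\gamma'}$ with $\gamma'\cdot y_1=\beta$ and $|y|\leq M-2$.

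Consider the family formed by the traces $U$ and $yU$, for $U\in\U$. At most one of its members is a prefix of a given execution from~$\gamma'$. For two members of the same kind, this follows from the preceding paragraph and left cancellation. Suppose that $U$ and $yU'$ were both prefixes. Since $|y|_a\leq M\leq|U|_a$ for all~$a$, the trace $y$ would be a prefix of~$U$, and $U$ would not avoid the pattern.

The family is therefore a code. As $\pi(yU)\geq p\,\pi(U)$, Lemma~\ref{lem:kraft} gives $A(1)\leq1/(1+p)$. Put
\[
 h=\frac{\log(1+p)}{2nM}\leq\frac{\log2}{4},\qquad t=t_0^{\,h}.
\]
H\"older's inequality yields
\[
 A(t)\leq A(1)^{1-h}A(t_0)^h\leq(1+p)^{-1+h+(\log3)/2}<1.
\]

\emph{Conclusion.} Let $\varphi_\alpha(x)$ be $1$ if $x$ avoids the pattern from~$\alpha$, and $0$ otherwise. This family is hereditary. Every sequence of blocks consists of some stages, then fewer than $nM$ rounds, then blocks that all miss a common letter. If its product avoids the pattern, all these stages belong to~$\U$. Since $1\leq t\leq t_0<1+\delta$, we get
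\[
 S_\theta(\varphi,t)\leq\frac1{1-A(t)}\cdot\frac{nM\,3^{nM}}{1-t_0/(1+\delta)}<\infty.
\]
The number $t$ does not depend on~$\theta$, and $t^{|z|/E}\leq\sum_\theta t^{n_\theta(\alpha,z)}$ by~\eqref{eq:sum}. So Lemma~\ref{lem:count} gives $r^{\beta,w}\geq rt^{1/E}$. Finally, $\log t_0\geq\delta\log(3/2)$ and $\delta\geq r^L(\log2)/E$, hence
\[
 \log\frac{r^{\beta,w}}r\geq\frac{h\log t_0}{E}
 \geq\frac{(\log2)^2\log(3/2)}{2}\cdot\frac{p\,r^L}{nME^2}
 \geq\frac{r^{|w|+4N+\lambda-4}}{11\,nME^2}.\qedhere
\]
\end{proof}

\begin{remark}
For a transition $(\beta,a)$ we have $r^{\beta,a}\leq r^a$. So the inequality $r^{\beta,a}>r$ already strengthens the spectral property. With Proposition~\ref{prop:sharp} below, the same comparison shows that the best exponent for $|w|=1$ is at least $2N+\lambda-2$. We do not know whether the term $4N$ in Theorem~\ref{thm:pattern} can be replaced by $2N+O(1)$.
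\end{remark}

\section{Probabilistic applications and optimality}

\subsection{Fairness of the uniform measure}

Consider an irreducible system with the counting valuation. For $x\in\M_\alpha$, let $\up x$ be the set of infinite executions from $\alpha$ that have $x$ as a prefix. By~\cite[Th.~5.7]{amc}, the system has a unique \emph{uniform measure}. This is a family $(\nu_\alpha)_{\alpha\in X}$ of probability measures on the infinite executions from each state, which satisfies
\begin{equation}\label{eq:unif}
 \nu_\alpha(\up x)=r^{|x|}\,\Gamma(\alpha,\alpha\cdot x)\qquad(x\in\M_\alpha)
\end{equation}
for some function $\Gamma:X\times X\to(0,\infty)$. The law of large numbers of~\cite{aj25} shows that the frequency of each letter converges almost surely to a constant. The next result bounds this constant from below.

\begin{theorem}\label{thm:fair}
Let $\xi$ be a random infinite execution with law~$\nu_\alpha$.
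\begin{enumerate}
\item Let $a$ be a letter, put $\eta_0=r^L/\bigl((1+r^L)E\bigr)$, and let $0\leq\eta<\eta_0$. There are $C>0$ and $\rho\in(0,1)$ such that, for all~$m$,
\[
 \nu_\alpha\bigl(\text{$\xi$ has a prefix $x$ with $|x|\geq m$ and $|x|_a\leq\eta|x|$}\bigr)\leq C\rho^m.
\]
Almost surely, $\liminf|x|_a/|x|\geq\eta_0$ as $|x|\to\infty$ over all finite prefixes $x$ of~$\xi$.
\item Let $(\beta,w)$ be a pattern and let $r/r^{\beta,w}<\rho<1$. The probability that some prefix of $\xi$ of length $m$ avoids $(\beta,w)$ is $O(\rho^m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point 1. By Theorem~\ref{thm:letter}, $\log\bigl(r^a(e^{-h})/r\bigr)\geq\eta_0h+O(h^2)$ as $h\to0^+$. We can therefore choose $\tau,\rho\in(0,1)$ such that $s=r\tau^{-\eta}/\rho$ is less than $r^a(\tau)$. If $|x|\geq m$ and $|x|_a\leq\eta|x|$, then $r^{|x|}\leq\rho^m\tau^{|x|_a}s^{|x|}$. Summing~\eqref{eq:unif} over these $x$ gives the bound, since~\eqref{eq:pen} converges at~$s$. The almost sure statement follows by letting $m\to\infty$, and then $\eta\to\eta_0$ along a sequence.

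Point 2. Sum~\eqref{eq:unif} over the executions of length $m$ that avoid the pattern, and use the convergence at $r/\rho$ of the series defining~$r^{\beta,w}$.
\end{proof}

\subsection{Examples continued}

\subsubsection{The factor $1/E$}
Take the cycle of Section~\ref{sec:cycle} with $n=2$ and the counting valuation. Then $G_{0,0}(s)=1/(1-2s^N)$, so $r=2^{-1/N}$, while $r^{a_1}=1$. Thus $\log(r^{a_1}/r)=(\log2)/N$. Here $E=N+1$ and $r^L>1/4$, so Theorem~\ref{thm:letter} gives the lower bound $\log(5/4)/(N+1)$. On this family the theorem is sharp up to an absolute constant.

\subsubsection{The exponent $2N+\lambda-2$}

\begin{proposition}\label{prop:sharp}
Consider the system of Section~\ref{sec:line}, with $K=k\kappa\geq4$ and $a=c_{\lambda-1}$. Then $1/(K+2)\leq r\leq1/K$, and
\[
 \frac{r^L}{2E}\leq\frac{r^a}r-1\leq\frac{r^L}{(1-2r)^{2(N+\lambda)}}.
\]
Consequently, for every $N$ and~$\lambda$, there is an irreducible system with $N$ states and depth $\lambda$ for which no inequality $r^a/r-1\geq Cr^{L'}$, with $C>0$ and $L'<L$, holds for all valuations $f\geq1$.
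\end{proposition}

\begin{proof}
The lower bound on $r^a/r-1$ is Theorem~\ref{thm:letter}. For the upper bound, we compute $G_{1,1}(s)$ for $s\in[0,1/4]$. Define
\[
 \sigma_0=0,\qquad\sigma_{j+1}=\frac s{1-\sigma_j}.
\]
If $\lambda\geq2$, the only other letter that depends on $c_{\lambda-1}$ is~$c_{\lambda-2}$. A trace is then determined by the trace obtained by erasing $c_{\lambda-1}$, together with the numbers of letters $c_{\lambda-1}$ before, between and after the $c_{\lambda-2}$-events. These numbers are arbitrary and do not affect the action. Summing over them replaces the weight $s$ of $c_{\lambda-2}$ by~$\sigma_2$, and multiplies the series by $1/(1-\sigma_1)$.

Repeating this along the tail leaves a free monoid in which $c_0$ has weight~$\sigma_\lambda$. Decomposing the walks on $\{1,\dots,N\}$ into excursions gives
\[
 G_{1,1}(s)=\frac1{1-Ks-e_1(s)}\prod_{j=1}^{\lambda-1}\frac1{1-\sigma_j},
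 \qquad e_N=\sigma_\lambda,\qquad e_i=\frac{s^2}{1-e_{i+1}}.
\]
For the system without~$a$, the same computation gives functions $e^a_i$ with the same recursion and $e^a_N=\sigma_{\lambda-1}$.

By induction, all the $\sigma_j$, $e_i$ and $e^a_i$ are continuous and non decreasing in $s\in[0,1/4]$, with values in $[0,2s]$. Both systems are accessible. So $r$ and $r^a$ are the unique solutions in $(0,1/K]$ of
\[
 Kr+e_1(r)=1,\qquad Kr^a+e^a_1(r^a)=1.
\]
In particular $Kr\geq1-2r$. We have $\sigma_1-\sigma_0=s$, and the recursions give
\[
 0\leq\sigma_{j+1}-\sigma_j\leq\frac{s\,(\sigma_j-\sigma_{j-1})}{(1-2s)^2},\qquad
 0\leq e_i-e^a_i\leq\frac{s^2\,(e_{i+1}-e^a_{i+1})}{(1-2s)^2}.
\]
Hence $e_1(s)-e^a_1(s)\leq s^L(1-2s)^{-2(N+\lambda-2)}$. Since $r^a\geq r$,
\[
 Kr\Bigl(\frac{r^a}r-1\Bigr)=e_1(r)-e^a_1(r^a)\leq e_1(r)-e^a_1(r)\leq\frac{r^L}{(1-2r)^{2(N+\lambda-2)}}.
\]
With $Kr\geq1-2r$, this proves the upper bound. For the last statement, take $k=1$ and let $\kappa\to\infty$, so that $r\to0$.
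\end{proof}

Parallel letters can play the role of large weights. This gives the least possible gap in the unweighted setting of~\cite{amc}, up to a factor $1+o(1)$ in the exponent.

\begin{corollary}\label{cor:extremal}
For $N\geq1$ and $n\geq2$, let $g(N,n)$ be the minimum of $r^a/r-1$ over all irreducible systems with $N$ states and $n$ letters, equipped with the counting valuation, and over all letters~$a$. Then
\[
 g(N,n)\geq\frac1{2N\,n^{2N+n-2}},
\]
and $g(N,n)=n^{-(2N+n)(1+o(1))}$ as $n\to\infty$, uniformly in~$N$.
\end{corollary}

\begin{proof}
There are at most $n^m$ traces of length~$m$, so $r\geq1/n$. Moreover $E\leq nN$ and $L\leq2N+n-3$. The lower bound follows from Theorem~\ref{thm:letter}.

For large~$n$, apply Proposition~\ref{prop:sharp} with $\kappa=1$ and $k=\lceil n/\log n\rceil$. Take $\lambda=n-k-2$ if $N\geq2$ and $\lambda=n-k$ if $N=1$, so that there are $n$ letters. Since $r\leq1/k\leq1/4$, we obtain $g(N,n)\leq4^{N+\lambda}k^{-L}$. Here $L=(2N+n)(1+o(1))$ uniformly in~$N$, and $\log k\sim\log n$. The factors $4^{N+\lambda}$ and $2N$ are both $e^{O(2N+n)}$, so the two bounds give the stated asymptotics.
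\end{proof}

\end{document}
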